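\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ml}{\mathit{ML}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ord}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}

\title{Consistent Probabilistic Social Choice under Weaker Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandl, Brandt, and Seedig (2016) characterized maximal lotteries by population-consistency and composition-consistency. We strengthen their theorem in two directions. For finite electorates, it holds without homogeneity, which answers a question of Brandl and Brandt (2026). For a continuum of voters, composition-consistency can be weakened to cloning-consistency and a condition on one profile, the even split between two alternatives. More generally, population-consistency, cloning-consistency, and two side conditions characterize the \emph{$g$-stable lotteries} with convex~$g$. Maximal lotteries are the case of affine~$g$. We also show that convex-valuedness cannot be dropped from the original theorem.
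\end{abstract}

\section{Introduction}

A voting rule should not be thrown off when two like-minded electorates are merged, or when an alternative is replaced with several variants of itself. Lotteries make it possible to meet both demands. \citet{BBS16} proved that \emph{population-consistency} and \emph{composition-consistency} single out one probabilistic social choice function, the \emph{maximal lotteries} of \citet{Fish84}.\footnote{A variant based on unweighted majorities goes back to \citet{Krew65}.} Their preference profiles and lotteries are rational vectors.

The strongest known form of this theorem is due to \citet{BB26}, who work with finite electorates, admit real probabilities, and use a weaker notion of continuity. They assume homogeneity, i.e., invariance under replicating the electorate, and ask whether this is necessary. They also note that it is still unknown whether the original theorem needs convex sets of lotteries, a question raised by \citet{BBS16}.

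A further question concerns composition-consistency itself. Its first part, \emph{cloning-consistency}, says that cloning an alternative does not affect the others. Its second part prescribes how the clones share their probability and is harder to defend. Both papers show that, for rational-valued functions, the second part can be traded for Condorcet-consistency on all agendas. They do not determine which other functions are population-consistent and cloning-consistent.

\subsection*{Summary of Results}

Our first result removes homogeneity from the theorem of \citet{BB26}. It also needs their resolvability condition only for profiles in which all preference relations are equally frequent (Theorem~\ref{thm:finite}).

We then turn to a continuum of voters and discard the second part of composition-consistency. Maximal lotteries are the only population-consistent and cloning-consistent function that accepts each of two alternatives when the voters are evenly split between them (Theorem~\ref{thm:ml}). Condorcet's principle thus has to be imposed on just one two-alternative profile.

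The reason is that, under a mild responsiveness condition, the two axioms force a function to balance positional scores, with positions measured by the lottery that is returned. This parallels the characterization of scoring rules by \citet{Smit73} and \citet{Youn75}. If, in addition, alternatives that lose all comparisons overwhelmingly are irrelevant, we obtain a complete list of functions, one for each suitably normalized convex function $g$ on the unit interval (Theorem~\ref{thm:stable}). These are the \emph{$g$-stable lotteries}, which were developed for committee selection and have recently been used to obtain nearly optimal metric distortion \citep{CLRVW25,CFH26}. We are not aware of an earlier axiomatization of this class.

Finally, we show that the theorem of \citet{BBS16} fails in its original framework if convexity is dropped (Remark~\ref{rem:convex}).

\section{Preliminaries}

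An \emph{agenda} $A$ is a finite non-empty subset of an infinite universe of alternatives, and $\Ord(A)$ is the set of linear orders on $A$. We write $abc$ for the order $a\succ b\succ c$. The set of real-valued probability distributions on a finite set $X$ is $\Delta(X)$. Elements of $\Delta(A)$ are \emph{lotteries}, and $p(S)=\sum_{x\in S}p_x$. We identify an alternative with the lottery concentrated on it and extend lotteries on subsets of $A$ by zero. The uniform lottery is denoted by $u$.

A \emph{profile} $R$ gives each order a weight $R({\succ})\ge0$. Its restriction to $B\subseteq A$ is $R|_B$, and $R(x,y)$ is the total weight of the orders with $x\succ y$. The \emph{majority margins} are $M_R(x,y)=R(x,y)-R(y,x)$, and
\[
\ml(R)=\{p\in\Delta(A)\colon M_R\,p\le0\}. \tag{maximal lotteries}
\]
A \emph{probabilistic social choice function (PSCF)} maps each profile on each agenda $A$ to a non-empty convex subset of $\Delta(A)$. We use two models, each with three standing assumptions.

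A \emph{discrete PSCF} is defined on non-zero profiles with integer weights. Here $\succ$ also denotes a one-voter profile, and the \emph{uniform profile} $U$ has one voter for each order. We require the following.
\begin{itemize}
\item \emph{Faithfulness:} $f(ab)\ne\{b\}$.
\item \emph{Continuity:} if $f(kR+R')=\{p\}$ for all integers $k\ge1$, then $p\in f(R)$.
\item \emph{Weak resolvability:} if $|f(kU)|>1$, then $|f(kU+{\succ})|=1$ for some order $\succ$.
\end{itemize}
\citet{BB26} require the last condition with an arbitrary profile in place of $kU$. They also require \emph{homogeneity}, i.e., $f(kR)=f(R)$ for all $k\ge1$.

A \emph{continuum PSCF} is defined on all profiles in $\Delta(\Ord(A))$, and $U$ is now the uniform distribution. We impose the conditions of \citet{BBS16}, read over the reals.
\begin{itemize}
\item \emph{Unanimity:} $f(R)=\{a\}$ if $A=\{a,b\}$ and $R(a,b)=1$.
\item \emph{Continuity:} the graph of $f$ is closed for each agenda.
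\item \emph{Decisiveness:} for each agenda, the profiles with $|f(R)|=1$ are dense.
\end{itemize}

\section{Population-, Cloning-, and Composition-consistency}

The first axiom says that a lottery accepted by two electorates is accepted by their union. Formally,
\[
f(R')\cap f(R'')\subseteq f(R), \tag{population-consistency}
\]
where $R=R'+R''$ in the discrete model and $R$ is any convex combination of $R'$ and $R''$ in the continuum model.

A set $B\subseteq A$ is a \emph{component} of $R$ if it is an interval of every order with positive weight. Its members are called \emph{clones}. Fix $b\in B$ and let $A'=(A\setminus B)\cup\{b\}$. The second axiom, which goes back to \citet{Tide87}, requires
\[
\{(p_x)_{x\notin B}\colon p\in f(R)\}=\{(p_x)_{x\notin B}\colon p\in f(R|_{A'})\}. \tag{cloning-consistency}
\]
For $p\in\Delta(A')$ and $q\in\Delta(B)$, the lottery $p\times_b q$ gives $p_x$ to $x\notin B$ and $p_bq_x$ to $x\in B$. The third axiom, which goes back to \citet{LLL96}, requires
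\[
f(R)=\{p\times_b q\colon p\in f(R|_{A'}),\ q\in f(R|_B)\}. \tag{composition-consistency}
\]
It implies the second. The converse fails, as random dictatorship shows.

\section{Characterizations of Maximal Lotteries}

Population-consistency implies $f(R)\subseteq f(kR)$, but without homogeneity the inclusion could be strict. A function might then return additional lotteries when the numbers of voters satisfy certain congruences, and become single-valued when one voter is added. Our first theorem excludes this. All proofs are in the Appendix.

\begin{theorem}\label{thm:finite}
A discrete PSCF $f$ satisfies population-consistency and composition-consistency if and only if $f=\ml$.
\end{theorem}

The proof shows that one non-maximal lottery gives rise to an integer $N$, independent of the agenda, with the following property. Once enough copies of $U$ are added to a profile, whether a lottery with small probabilities is returned depends only on the margins modulo~$N$. By nesting a profile inside itself, we find such a lottery for margins that are congruent to those of a single voter. This contradicts weak resolvability.

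For the second theorem, say that a continuum PSCF \emph{respects ties} if $a\in f(R)$ when $A=\{a,b\}$ and $R(a,b)=1/2$. This is one instance of Condorcet-consistency as defined by \citet{BBS16}. It also follows from composition-consistency, by their Lemma~4 and the first step of their Lemma~5.

\begin{theorem}\label{thm:ml}
A continuum PSCF $f$ satisfies population-consistency and cloning-consistency and respects ties if and only if $f=\ml$.
\end{theorem}

The earlier proofs start from the fact that Condorcet winners are returned near the uniform profile on every agenda. This is not available here. Instead, we derive Theorem~\ref{thm:ml} from the scoring structure that underlies the next section.

\section{Characterization of Stable Lotteries}

Given a lottery $p$, let a voter arrange the alternatives along the unit interval from worst to best, with $x$ occupying a segment of length $p_x$. The \emph{score} of $x$ is the average of a function $g$ over this segment, averaged over all voters. With $L_x^\succ=\{y\colon x\succ y\}$,
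\[
\sigma_x(R,p)=\sum_{\succ}R({\succ})\int_0^1 g\bigl(p(L_x^\succ)+\tau p_x\bigr)\,d\tau .
\]
We call $g\colon[0,1]\to\Real$ \emph{admissible} if it is continuous and convex, $\int_0^1g=0$, and $g(0)<0$. A lottery is $g$-stable if no alternative has a positive score:
\[
\SL_g(R)=\{p\in\Delta(A)\colon\sigma(R,p)\le0\}. \tag{$g$-stable lotteries}
\]
The choice $g(t)=2t-1$ gives $\sigma(R,p)=M_Rp$ and hence $\ml$. The choice $g(t)=t^k-1/(k+1)$ gives the stable $k$-lotteries.\footnote{Stable lotteries originate with \citet{CJMW20}; the version with independent draws is made explicit by \citet{CRTW25}. \citet{CLRVW25} introduced the function $g$ and proved existence for increasing convex $g$. The name ``$g$-stable'' is from \citet{CFH26}, who normalize $g$ differently. \citet{Shah26} studies mixtures of powers. An admissible $g$ need not be increasing.} For $k=2$ and two alternatives, $a$ receives probability $3R(a,b)-1$, truncated to $[0,1]$. In general, $a$ is $g$-stable against a single rival $b$ exactly when
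\[
R(a,b)\ \ge\ c_g=\frac{g(1)}{g(1)-g(0)} .
\]
By convexity, $c_g\ge1/2$, with equality only for affine $g$. Thus $\ml$ is the only member of the class that does not ask for a supermajority.

The characterization uses two side conditions. A continuum PSCF is \emph{responsive} if, on each agenda with at least two alternatives, there are profiles $R$ arbitrarily close to $U$ with $u\notin f(R)$. It \emph{ignores strong losers} if there is $c\in(1/2,1)$ such that, on all such agendas,
\[
f(R)=f(R|_{A\setminus\{z\}})\quad\text{whenever } R(x,z)\ge c\text{ for all }x\ne z .
\]
The threshold $c$ may be arbitrarily close to~$1$.

\begin{theorem}\label{thm:stable}
A continuum PSCF $f$ satisfies population-consistency and cloning-consistency, is responsive, and ignores strong losers if and only if $f=\SL_g$ for an admissible $g$. The function $g$ is unique up to a positive factor.
\end{theorem}

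Theorems~\ref{thm:ml} and~\ref{thm:stable} share most of their proof. The profiles that return $u$ form a convex symmetric set, which by responsiveness satisfies a non-trivial linear equation. A theorem of \citet{Swan18} on the symmetric group implies that the equations equalize positional scores. Cloning-consistency joins the score vectors of all agendas into a single function $G$ on the rationals, and a fixed point argument shows that $G$ is continuous on $\Q\cap(0,1)$. Profiles in which two kinds of alternatives alternate in blocks then yield an inequality for the third differences of $G$. Under the assumptions of either theorem, it makes $g=G'$ convex. It remains to handle irrational and zero probabilities. In Theorem~\ref{thm:ml}, responsiveness is a consequence of the other assumptions.

\section{Remarks}

\begin{remark}[Independence of axioms]
Each of the three axioms in Theorem~\ref{thm:ml} is needed. Random dictatorship violates only the condition on ties, Borda's rule only cloning-consistency, and maximal lotteries for the cubed margins only population-consistency. Decisiveness is not used in the ``only if'' part of Theorem~\ref{thm:stable}, so there it follows from the other conditions.
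\end{remark}

\begin{remark}[Convexity]\label{rem:convex}
\citet{BB26} observe that convexity is needed in their model, because one could return only the rational maximal lotteries. This example does not apply when all lotteries are rational. The following proposition settles that case, and shows that even $f\subseteq\ml$ can fail.
\end{remark}

\begin{proposition}\label{prop:convex}
There is a non-empty-valued correspondence $f\not\subseteq\ml$ from rational fractional profiles to rational lotteries that has a closed graph and satisfies unanimity, decisiveness, population-consistency, and composition-consistency. The same holds for real profiles and lotteries.
\end{proposition}

\begin{remark}[Open problems]
We do not obtain a list of \emph{all} population-consistent and cloning-consistent continuum PSCFs. Theorem~\ref{thm:stable} leaves out functions, such as random dictatorship, that do not ignore strong losers. If they are responsive, Lemma~\ref{lem:G} still describes when they return a rational lottery with full support. We do not know whether responsiveness is redundant. The proofs of Theorems~\ref{thm:ml} and~\ref{thm:stable} use the connectedness of the space of real profiles, and we do not know whether Theorem~\ref{thm:ml} holds for rational profiles or for discrete PSCFs.
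\end{remark}

\appendix
\section*{APPENDIX}

\section{Preliminaries}

Let $E_{xy}$ be the matrix with entry $1$ at $(x,y)$, entry $-1$ at $(y,x)$, and zeros elsewhere. For disjoint sets, let $E_{X,Y}=\sum_{x\in X,y\in Y}E_{xy}$; braces around singletons are omitted. Swapping adjacent alternatives $x,y$ in an order changes its margins by $\pm2E_{xy}$. Hence every rational skew-symmetric matrix has a positive multiple that is the margin matrix of an integer profile \citep[cf.][]{McGa53}. Likewise, every small real skew-symmetric matrix is the margin matrix of a profile near $U$ that depends affinely on it.

\begin{lemma}\label{lem:neutral}
Every cloning-consistent PSCF is neutral, i.e., it commutes with renaming alternatives.
\end{lemma}

\begin{proof}
Add a new alternative $a'$ as a clone of $a$ and then delete $a$. Neither step changes the possible probability vectors of the other alternatives, and these determine the remaining probability. Every renaming is a sequence of such replacements.
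\end{proof}

The next lemma follows \citet[Lemma~15]{BBS16}. The reduction to odd supports is due to \citet{BB26}.

\begin{lemma}\label{lem:all}
If a cloning-consistent PSCF of either kind satisfies $f\subseteq\ml$, then $f=\ml$.
\end{lemma}

\begin{proof}
Let $p\in\ml(R)$ and $S=\supp(p)$. In the discrete model, we may assume that $p$ is rational, because $\ml(R)$ has rational vertices. We may also assume that the number of voters is even, because otherwise $|\ml(R)|=1$ \citep{LLL97}. If $|S|$ is even, replace a member of $S$ with two tied clones that share its probability equally. The lottery stays maximal, so by cloning-consistency it suffices to treat odd $|S|$.

Choose a profile $R'$ in which each member of $S$ beats each non-member and the $S\times S$ block of $M_{R'}$ has kernel $\Real p$. This is possible since $|S|-1$ is even. Let $M=kM_R+M_{R'}$. Some minor of order $|S|-1$ of its $S\times S$ block is a non-zero polynomial in $k$, so this block has kernel $\Real p$ for large $k$. Moreover, $Mp$ is zero on $S$ and negative elsewhere. If $q$ is a lottery with $Mq\le0$, then $0\ge q^TMp=-p^TMq\ge0$. Thus $\supp(q)\subseteq S$ and $Mq$ vanishes on $S$, so $q=p$. Hence $f$ returns exactly $p$ for $kR+R'$, normalized in the continuum model, for all large $k$. Continuity gives $p\in f(R)$.
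\end{proof}

\section{Finite Electorates}

$\ml$ is a discrete PSCF that satisfies both axioms of Theorem~\ref{thm:finite} \citep{BB26}. In this section, $f$ is any such function.

\subsection{Binary Choice and Majority Margins}

Let $P(i,j)$ be the set of probabilities that $f$ gives to $a$ when $i$ voters report $ab$ and $j$ voters report $ba$. As in \citet[Lemma~4]{BBS16}, decompose the profile $i\cdot abc+j\cdot cba$ along $\{a,b\}$ and along $\{b,c\}$. This shows that $P(i,j)$ contains $\lambda^2$ and $1-(1-\lambda)^2$ whenever it contains $\lambda$. By convexity, $P(i,j)$ contains all of $(0,1)$ or none of it. By neutrality and convexity, $P(k,k)\supseteq(0,1)$.

\begin{lemma}\label{lem:margins}
Suppose that $p$ has full support or that $P(1,1)=[0,1]$. If $p\in f(R)$ and $M_{R'}=M_R$, then $p\in f(R'+kU)$ for all large $k$.
\end{lemma}

\begin{proof}
Let $|A|\ge2$. We call two kinds of profiles \emph{basic}. The first is an order together with its reverse. The second is ${\succ_1}+({\succ_1'})^{-1}+{\succ_2'}+{\succ_2^{-1}}$, where $a$ is directly above $b$ in $\succ_1$ and $\succ_2$, and the prime swaps $a$ and $b$. Profiles of the first kind return $p$ by composition-consistency and induction on $|A|$. In the second kind, $\{a,b\}$ is a tied component, and contracting it leaves two profiles of the first kind. So these return $p$ as well.

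Let $\varphi$ be the quotient map of $\mathbb Z^{\Ord(A)}$ by the subgroup generated by basic profiles. Then $\varphi({\succ^{-1}})=-\varphi({\succ})$, and the change in $\varphi$ caused by swapping adjacent alternatives $a\succ b$ depends only on $(a,b)$. Call it $e_{ab}$, and fix an order $\succ_0$. Then $\varphi({\succ})$ equals $\varphi({\succ_0})$ plus the sum of $e_{ab}$ over all pairs with $a\succ_0b$ and $b\succ a$. The reverse of $\succ_0$ gives $2\varphi({\succ_0})+\sum_{a\succ_0b}e_{ab}=0$. If an integer vector has zero margins and total weight $w$, then every pair is inverted with weight $w/2$, so its image under $\varphi$ is zero.

Thus $R'-R$ is an integer combination of basic profiles. The images of a basic profile under all permutations of $A$ add up to a multiple of $U$, and $U$ is a sum of basic profiles. Hence, for large $k$, $R'+kU$ is the sum of $R$ and basic profiles.
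\end{proof}

\begin{lemma}\label{lem:binary}
$P(1,0)=\{1\}$ and $P(1,1)=[0,1]$.
\end{lemma}

\begin{proof}
By weak resolvability and neutrality, $P(k+1,k)$ is $\{0\}$ or $\{1\}$ for all $k\ge1$. A point of $P(1,0)\cap(0,1)$ would lie in $P(2,1)$. So faithfulness gives $P(1,0)=\{1\}$, and composition-consistency implies that a single voter always gets her top choice. If $P(k+1,k)=\{1\}$ for all $k$, then $1\in P(1,1)$ by continuity and we are done.

Otherwise, take the least $k$ with $P(k+1,k)=\{0\}$. Then $1\in P(k,k+1)$, so $1\in P(k+1,k+1)$ and $P(k+1,k+1)=[0,1]$. If $k\ge2$, then $P(2,1)=\{1\}$, and
\[
(1,0)+k\,(2,1)+k\,(k,k+1)=(k+1,k)+k\,(k+1,k+1)
\]
is a profile with margin one that returns both alternatives. This is impossible, so $k=1$. Now $(4,2)=2\,(2,1)=(2,2)+2\,(1,0)$ gives $P(4,2)=[0,1]$.

Consider six voters for whom $\{a,c\}$ is a component that is tied with $b$, and four of whom prefer $a$ to $c$. This profile returns $u$, and so does $abc+bca+cab$. Their sum has the same margins as $abc$. By Lemma~\ref{lem:margins}, $u\in f(abc+lU)$ for large $l$. For even $l$, $P(2,2)=[0,1]$ implies $f(lU)=\Delta(A)$, and hence $a\in f(abc+lU)$. By neutrality, no additional voter resolves $lU$, a contradiction.
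\end{proof}

Let $K_p=\{M_R\colon p\in f(R)\}$, and call a matrix \emph{even} if all its entries are. The two lemmas yield the following rules.
\begin{enumerate}
\item[(K1)] $K_p$ contains $0$ and is closed under addition and under permutations of $A$ that fix~$p$.
\item[(K2)] For each margin matrix $M$, the set $\{p\colon M\in K_p\}$ is non-empty and convex.
\item[(K3)] Let $M\in K_p$ on $A'$ and $M'\in K_q$ on $B$ be even. Substituting $M'$ for $b$ in $M$ gives a matrix in $K_{p\times_bq}$. In particular, an alternative can be split into tied clones with any division of its probability.
\item[(K4)] $2E_{xy}\in K_p$ if $p_y=0$. Hence an even skew-symmetric matrix with a non-negative row $x$ lies in $K_x$.
\end{enumerate}
For (K2), Lemma~\ref{lem:margins} moves two lotteries to a common profile. For (K3), pad the two profiles with pairs of opposite orders until they have the same size, and substitute voter by voter. Rule (K4) follows from (K3) and $P(1,0)=\{1\}$.

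\subsection{$f\subseteq\ml$}

The next lemma plays the role of Lemmas~11 and~12 of \citet{BBS16} and of the reduction to rational probabilities in \citet[Lemma~5]{BB26}. To \emph{symmetrize} a matrix over a group of permutations means to add up its images.

\begin{lemma}\label{lem:seed}
If $f\not\subseteq\ml$, there are $n\ge3$ and an even $N>0$ such that $NE_{ab}\in K_u$ for all distinct $a,b$ in an agenda of size $n$.
\end{lemma}

\begin{proof}
Take an even $M\in K_p$ with $(Mp)_x>0$. Add many tied clones of $x$ with probability zero, and symmetrize over all permutations of the set $X$ of alternatives with probability zero. The members of $X$ are now tied and have a common row $v$ on $Y=\supp(p)$, with $v\cdot p>0$.

Represent the members of $Y$ by consecutive arcs of lengths $p_y$ on a circle of length~$1$. Cut the arcs at all rotations of their endpoints by multiples of $1/k$, and split the alternatives accordingly. These rotations permute the pieces and preserve their probabilities, so we can symmetrize over them. The entries of the new row are $k$ times Riemann sums of the step function $v$, whose integral is $v\cdot p$. For large $k$, they are all positive.

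We now have a matrix in some $K_p$ in which the members of $X$ are tied and have a common positive row on $Y$, and all members of $Y$ have positive probability. Pick $y\in Y$. Split the members of $X$ into many clones of probability at most $p_y$. By (K2) and (K4), we can mix in these clones until each is exactly as likely as $y$. If $|Y|\ge2$, symmetrize over all permutations of $X\cup\{y\}$. With enough clones, the common row of this set on $Y\setminus\{y\}$ is positive. So we can move $y$ to $X$ and repeat.

When $|Y|=1$, the lottery has become uniform, on $n\ge3$ alternatives, say. Thus $N_0D_y\in K_u$ for an even $N_0>0$, where $D_y=E_{A\setminus\{y\},y}$. By neutrality, this holds for all $y$. For $C_{abc}=E_{ab}+E_{bc}+E_{ca}$, neutrality, (K2), and (K3) give $2C_{abc}\in K_u$. Since
\[
nE_{ab}=\sum_{c\ne a,b}C_{abc}+D_b+\sum_{y\ne a}D_y,
\]
we can take $N=nN_0$.
\end{proof}

\begin{lemma}\label{lem:modulus}
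Let $n$ and $N$ be as in Lemma~\ref{lem:seed}. If a lottery $q$ on any agenda has no probability above $\delta=1/(2n)$, then $K_q$ contains every skew-symmetric matrix with entries in $N\mathbb Z$.
\end{lemma}

\begin{proof}
On $n$ alternatives, (K2) and (K4) give $NE_{ab}\in K_p$ whenever $p_b$ is the smallest probability of $p$. Let $B$ be non-empty, $y\notin B$, and $q_y\le q(B)\le2\delta$. The remaining alternatives can be greedily divided into $n-2$ blocks of probability at least $\delta$. So $NE_{B,y}\in K_q$ by (K3).

Let $t$ be a most likely alternative. Then $NE_{tx}\in K_q$ for all $x\ne t$. Given $x\ne t$, choose $B$ with $x\in B$, $t\notin B$, and $q_t\le q(B)\le2\delta$. The identity $E_{xt}=E_{B,t}+E_{t,B\setminus\{x\}}$ shows that $NE_{xt}\in K_q$. For $x,y\ne t$, use $E_{xy}=E_{\{x,t\},y}+E_{yt}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:all}, it suffices to refute $f\not\subseteq\ml$. Assume this, and take $n$ and $N$ as above.

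We claim that, on some agenda, there are an order $\succ$, a non-degenerate lottery $p$, and $M\in K_p$ with $M\equiv M_\succ\pmod N$. The matrix $M_{abc}+NC_{abc}$ is a majority cycle. If it lies in $K_p$ for a non-degenerate $p$, we are done. Otherwise a degenerate lottery, say $a$, is returned without being maximal. The first paragraph of the proof of Lemma~\ref{lem:seed} then gives an agenda $X\cup\{a\}$ and an even $N'>0$ with $N'E_{X,a}\in K_a$. Let $\succ$ rank $a$ first and $z$ second, and let $\succ'$ arise by moving $a$ to the bottom. The matrix
\[
M_\succ+NN'E_{X,a}=M_{\succ'}+(NN'-2)E_{X,a}
\]
lies in $K_a$ and in $K_z$, so the claim follows from (K2).

Let $R$ be a profile on $A$ with margins $M$ and $p\in f(R)$. Let each voter order $A^k$ lexicographically, using her own order in each coordinate. By composition-consistency, this profile returns the product $q$ of $k$ copies of $p$. Its margins are congruent modulo $N$ to those of the lexicographic power $\succ^*$ of $\succ$. For large $k$, Lemma~\ref{lem:modulus} applies to $q$, so $M_{\succ^*}\in K_q$. By Lemma~\ref{lem:margins}, $f({\succ^*}+lU)$ contains both $q$ and the top alternative of $\succ^*$ for large $l$. By neutrality, $lU$ plus any one voter returns several lotteries, and so does $lU$. This contradicts weak resolvability.
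\end{proof}

\section{Stable Lotteries Satisfy the Axioms}

From now on, we work in the continuum model. Let $g$ be convex on $(0,1)$ with integral zero, and let $G(t)=\int_0^tg$. Then
\begin{equation}\label{eq:w}
w(t):=\frac{-G(t)}{t(1-t)}=\int_0^1\bigl(g(\tau t+1-\tau)-g(\tau t)\bigr)\,d\tau .
\end{equation}
By convexity, $w$ is non-decreasing. Its limits at $0$ and $1$ are $-g(0+)$ and $g(1-)$. So an admissible $g$ has $G<0$ on $(0,1)$ and $g(1)\ge-g(0)>0$. Note also that $p\cdot\sigma(R,p)=\int_0^1g=0$. Hence the scores of a stable lottery vanish on its support.

\begin{lemma}\label{lem:monotone}
For admissible $g$, we have $q\cdot\sigma(R,p)+p\cdot\sigma(R,q)\ge0$. The inequality is strict if $g$ is not affine, $p\ne q$, and $R$ has full support.
\end{lemma}

\begin{proof}
Fix an order. Let $(X,Y)$ run along the polygonal curve from $(0,0)$ to $(1,1)$ through the points $(p(L_x^\succ),q(L_x^\succ))$. The order contributes
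\[
\Lambda(g)=\int g(X)\,dY+\int g(Y)\,dX-2\int_0^1g .
\]
This linear functional vanishes on affine functions. Let $g_t(s)=\max\{t-s,0\}$ for $0<t<1$. For $g_t$, the first integral is the area to the right of the curve with abscissa at most $t$. The second is the area above the curve with ordinate at most $t$. These regions cover $[0,t]^2$, whose area is $2\int_0^1g_t$. If the curve misses $(t,t)$, they cover additional area. So $\Lambda(g_t)\ge0$, strictly in the latter case.

Let $\mu$ be the non-negative measure $g''$ on $(0,1)$. Up to an affine function, $g(s)=\int(g_t(s)-t(1-s))\,d\mu(t)$. Hence $\Lambda(g)=\int\Lambda(g_t)\,d\mu(t)\ge0$. If $p\ne q$, take an order that ranks the alternatives with $p_x>q_x$ lowest. Its curve meets the diagonal only at its endpoints, so $\Lambda(g)>0$ unless $\mu=0$.
\end{proof}

\begin{lemma}\label{lem:if}
For admissible $g$, $\SL_g$ is a continuum PSCF with all properties listed in Theorem~\ref{thm:stable}.
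\end{lemma}

\begin{proof}
If $\sigma$ is any continuous map on a simplex with $p\cdot\sigma(p)=0$, then a Kakutani fixed point of $p\mapsto\arg\max_qq\cdot\sigma(p)$ satisfies $\sigma(p)\le0$. So $\SL_g(R)\ne\emptyset$. Continuity and population-consistency hold because scores are continuous in $p$ and linear in $R$.

Convexity follows by the argument of \citet{Mint62}. If $p$ is stable, Lemma~\ref{lem:monotone} gives $p\cdot\sigma(R,q)\ge0$ for all $q$. Conversely, this inequality for $q=(1-\varepsilon)p+\varepsilon x$ implies $\sigma_x(R,q)\le0$, and we can let $\varepsilon\to0$. So $\SL_g(R)$ is an intersection of half-spaces with $\Delta(A)$. If $g$ is not affine, Lemma~\ref{lem:monotone} shows that profiles with full support have a unique stable lottery. If $g$ is affine, decisiveness is part of \citet[Lemma~2]{BBS16}.

Let $B$ be a component, and let $p'$ arise from $p$ by contracting $B$ to $b$. Scores outside $B$ are the same for $p$ and $p'$. If $p(B)=0$, all clones have the score of $b$. Otherwise, the score of $b$ is the $p$-weighted average of their scores. So $p'$ is stable if $p$ is, and the converse holds if $p(B)=0$. If $p'$ is stable and $p'_b>0$, the average is zero for every division of $p'_b$. The fixed point argument then yields a division without positive scores. This proves cloning-consistency.

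If a small fraction of voters who rank $x$ first is mixed into $U$, the score of $x$ at $u$ becomes positive. So $\SL_g$ is responsive.

Finally, let $c_g<c<1$ and $R(x,z)\ge c$ for all $x\ne z$. The lottery $z$ is not stable, since $cg(1)+(1-c)g(0)>0$. Let $p_z<1$. A voter's score for $z$ is convex in $s=p(L_z^\succ)/(1-p_z)$. By~\eqref{eq:w}, it is at most $(1-p_z)g(0)$ for $s=0$ and at most $(1-p_z)g(1)$ for $s=1$. The mean of $s$ is at most $1-c$, so
\[
\sigma_z(R,p)\le(1-p_z)\bigl(cg(0)+(1-c)g(1)\bigr)<0 .
\]
It follows that $\SL_g(R)=\SL_g(R|_{A\setminus\{z\}})$. This also proves unanimity.
\end{proof}

\section{Positional Scores}

In the next three sections, $f$ is a population-consistent and cloning-consistent continuum PSCF. A profile is \emph{split} if all voters rank the same non-empty set $S\ne A$ above its complement. The split profiles form a compact set. We use four facts.
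\begin{enumerate}
\item[(F1)] If $R$ is invariant under a group of permutations of $A$, then $f(R)$ contains an invariant lottery. If $p\in f(R)$ is invariant, then the average of the images of $R$ returns $p$.
\item[(F2)] Let $p\in f(R)$, and replace an alternative with clones that are ordered uniformly at random. The new profile returns the lottery that divides its probability equally among the clones.
\item[(F3)] If all voters rank $S$ on top, then $p(S)=1$ for all $p\in f(R)$.
\item[(F4)] Along a line segment of profiles that are invariant under a group, the returned invariant lotteries form a connected set.
\end{enumerate}
Fact (F1) follows from neutrality, convexity, and population-consistency. Fact (F2) follows from (F1) and cloning-consistency, and (F3) from contracting $S$ and $A\setminus S$. Fact (F4) holds because the invariant part of $f$ has a compact graph and non-empty convex values.

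\begin{lemma}\label{lem:cone}
Let $|A|\ge2$. For every profile $R$ and every lottery $p$ with full support, there are $t\in[0,1)$ and a split profile $B$ with $p\in f((1-t)R+tB)$.
\end{lemma}

\begin{proof}
Let $D$ be the Euclidean unit ball in $\{y\in\Real^A\colon\sum_xy_x=0\}$. Choose $\varepsilon>0$ such that the sorted coordinates of every unit vector in $D$ have a gap larger than $\varepsilon$. For a unit vector $y$, let $B(y)$ be the distribution of the order obtained by ranking the numbers $y_x+\xi_x$ from high to low, where the $\xi_x$ are independent and uniform on $[0,\varepsilon]$. Then $B(y)$ is continuous in $y$. All its voters rank the set $S$ above the gap on top, and $\sum_{x\in S}y_x>0$.

Put $R_y=(1-|y|)R+|y|B(y/|y|)$ and $R_0=R$. By Kakutani's theorem, there are $y\in D$ and $q\in f(R_y)$ such that $y$ maximizes $y\cdot(p-q)$ on $D$. If $q\ne p$, then $y=(p-q)/|p-q|$, and (F3) gives $p(S)>q(S)=1$, which is absurd. So $q=p$, and $|y|<1$ by (F3).
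\end{proof}

For a function $G$ with $G(0)=G(1)=0$, define
\[
h_x(R,p)=\sum_\succ R({\succ})\Bigl(G\bigl(p(L_x^\succ)+p_x\bigr)-G\bigl(p(L_x^\succ)\bigr)\Bigr),\qquad h_S=\sum_{x\in S}h_x .
\]
Then $h_A=0$. If all voters rank $S$ on top, then $h_S=-G(1-p(S))$. If all rank $S$ at the bottom, then $h_S=G(p(S))$. When $x$ is replaced with clones, their values add up to $h_x$ and all other values are unchanged. For $p=u$ and $|A|=n$, $h_x$ is the positional score of $x$ for the vector
\begin{equation}\label{eq:s}
s_k=G(k/n)-G((k-1)/n),
\end{equation}
with positions counted from the bottom.

\begin{lemma}\label{lem:G}
Let $f$ be responsive. There is $G\colon\Q\cap[0,1]\to\Real$ with $G(0)=G(1)=0$ and $G(1/3)<0$, unique up to a positive factor, such that
\begin{equation}\label{eq:rep}
p\in f(R)\iff h(R,p)=0
\end{equation}
for all $R$ and all rational $p$ with full support. Moreover, $G(\theta)G(1-\theta)>0$ for all rational $\theta\in(0,1)$.
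\end{lemma}

\begin{proof}
Let $|A|=n\ge2$. Let $\mathcal G_n$ be the vector space of functions $G$ on $\{0,1/n,\dots,1\}$ that vanish at $0$ and $1$ and satisfy $h(R,u)=0$ whenever $u\in f(R)$.

We first show that $\mathcal G_n\ne\{0\}$ for even $n\ge4$. Let $W$ be the space of linear functionals on $\Real^{\Ord(A)}$ that vanish on the convex set $\{R\colon u\in f(R)\}$. If $W=\{0\}$, this set has an interior point. Averaging over all permutations of $A$ then puts $U$ in its interior, contrary to responsiveness. So $W$ is a non-zero representation of the symmetric group. If $\varphi\in W$ is fixed by a transitive subgroup, then $\varphi=0$, because $\varphi$ has the same value on a profile and on its average over the subgroup, which returns $u$ by (F1).

\citet{Swan18}, proving a conjecture of Sundaram, showed that for even $n$ every irreducible representation other than the standard and the sign representation has a non-zero vector fixed by an $n$-cycle. The sign representation is fixed by the alternating group, which is transitive. So $W$ contains the standard representation. That is, it contains non-zero functionals $\varphi_x$, $x\in A$, that sum to zero and are permuted like the alternatives. As $\varphi_x$ is fixed by the stabilizer of $x$, its value on an order depends only on the position of $x$. This gives a non-zero score vector with sum zero, whose partial sums form an element of $\mathcal G_n$.

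Next, let $n$ be arbitrary, $0\ne G\in\mathcal G_n$, and $\theta=|S|/n\in(0,1)$. Consider the profiles that are invariant under all permutations preserving $S$. Let $R^+$ and $R^-$ be those with $S$ on top and at the bottom. By (F3) and (F4), every polygonal path of invariant profiles from $R^+$ to $R^-$ returns $u$ at a profile other than $R^\pm$, and $h_S(\cdot,u)$ vanishes there. The straight path shows that $G(\theta)$ and $G(1-\theta)$ have the same sign or are both zero. Since the score vector is not constant, there is an invariant $R$ with $h_S(R,u)\ne0$. The path through $R$ shows that they are not both zero.

So a non-zero element of $\mathcal G_n$ has no zero in $(0,1)$, and $\dim\mathcal G_n\le1$. By (F2), restriction maps $\mathcal G_{kn}$ into $\mathcal G_n$, and it does so injectively. Hence all these spaces are one-dimensional and define a function $G$ on $\Q\cap[0,1]$, unique up to a factor. We choose its sign so that $G(1/3)<0$.

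Using (F2), a rational lottery with full support can be made uniform. This proves ``$\Rightarrow$'' in~\eqref{eq:rep}. For ``$\Leftarrow$'', let $h(R,p)=0$ and apply Lemma~\ref{lem:cone}. Then $t\,h(B,p)=0$. Since $B$ is split, $h(B,p)\ne0$, so $t=0$.
\end{proof}

For the rest of this section, $f$ is responsive and $G$ is given by Lemma~\ref{lem:G}.

\begin{lemma}\label{lem:cont}
$G$ is continuous on $\Q\cap(0,1)$.
\end{lemma}

\begin{proof}
Write $\theta=|S|/n$ with $1\le|S|\le n-2$ and $n=|A|$. Let $\delta_j\to0$ be rational. Obtain $p^j$ from $u$ by moving probability $\delta_j$ from one alternative outside $S$ to one in $S$. Rescale the linear maps $h(\cdot,p^j)$ to norm one, and let $h^*$ be any of their limit points.

Let $h(R,u)=0$. By Lemma~\ref{lem:cone}, $p^j$ is returned for some $R^j=(1-t_j)R+t_jB^j$ with $B^j$ split. Every limit point of $R^j$ returns $u$, so $t_j\to0$ as in the previous proof. Hence $h^*(R)=0$. The profiles with $h(R,u)=0$ include the interior point $U$, so they span the kernel of $h(\cdot,u)$. Therefore $h^*_x=\sum_yc_{xy}h_y(\cdot,u)$ for some numbers $c_{xy}$.

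The value of $h_x^*$ on an order is unaffected by swapping adjacent alternatives $y,y'\ne x$. Placing them at positions with $s_k\ne s_{k+1}$ shows that $c_{xy}=c_{xy'}$. Since $h_A=0$, we get $h_x^*=c_xh_x(\cdot,u)$. Since $\sum_xh_x^*=0$, the same swaps show that all $c_x$ are equal. So $h^*$ is a non-zero multiple of $h(\cdot,u)$. Evaluate it at an order with $S$ at the bottom and at one with an unperturbed alternative at the bottom. This gives $G(\theta+\delta_j)/G(1/n)\to G(\theta)/G(1/n)$.
\end{proof}

For an interval $I=[a,a+3\delta]$ with rational endpoints, let
\[
T(I)=G(a+3\delta)-3G(a+2\delta)+3G(a+\delta)-G(a).
\]
A \emph{subdivision} divides an interval into finitely many intervals with rational endpoints.

\begin{lemma}\label{lem:third}
(i) Every subdivision of $[0,1]$ satisfies $\sum_IT(I)\ge0$.

(ii) If $G$ is continuous at the rationals $a<b$ and $\varepsilon>0$, then some subdivision of $[a,b]$ satisfies $\sum_IT(I)<\varepsilon$.
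\end{lemma}

\begin{proof}
(i) Let $k$ be a common denominator of the endpoints, and let $A$ consist of two sets $S,S'$ of size $k$. Build an order from the bottom by listing, for each interval $I$ in turn, $k|I|$ members of $S$ and then $k|I|$ members of $S'$. Let $R$ be its average over the permutations that preserve or exchange $S$ and $S'$. By (F1), $u\in f(R)$.

Let $p$ spread $2/3$ evenly over $S$ and $1/3$ evenly over $S'$. By (F3) and (F4), the segment from $R$ to the profile $R^+$ with $S$ on top returns $p$ before its end. Since $h_S(R^+,p)=-G(1/3)>0$, we have $h_S(R,p)\le0$. Under $p$, the set $S$ occupies the lower two thirds of each $I$ for half of the voters and the upper two thirds for the others. The increments of $G$ over the intervals $I$ sum to zero. So $2h_S(R,p)$ is the sum of its increments over their middle thirds, and $\sum_IT(I)=-6h_S(R,p)\ge0$.

(ii) Let $\delta=(b-a)/(3k)$. For $j=0,1,2$, cut $[a,b]$ at the points $a+i\delta$ with $i\equiv j\pmod3$, and add the three sums. The terms for intervals of length $3\delta$ telescope to a second difference of $G$ at $b$ minus one at $a$. The four other terms belong to intervals that shrink to $a$ or $b$. So the total tends to zero as $k\to\infty$, and eventually one of the three sums is below $\varepsilon$.
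\end{proof}

\begin{lemma}\label{lem:real}
If $G$ extends to a continuous function without zeros on $(0,1)$, then \eqref{eq:rep} holds for all lotteries with full support.
\end{lemma}

\begin{proof}
As before, ``$\Leftarrow$'' follows from ``$\Rightarrow$'' and Lemma~\ref{lem:cone}. Suppose that $p\in f(R)$ has full support and $h(R,p)\ne0$. Partition the agenda into $m$ \emph{types} such that $R$ and $p$ are invariant under permutations within types; singletons always qualify. Choose the agenda, the counterexample, and the partition so that $m$ is minimal. As $h(R,p)$ is constant on types and sums to zero, it is non-zero on at least two types.

Let $S$ be such a type. Since $G$ has constant sign, putting $S$ on top or at the bottom gives an invariant split profile $B$ for which $h_S(B,p)$ has the sign of $h_S(R,p)$. Replace $R$ with the last profile on the segment from $R$ to $B$ that returns $p$. Then $R\ne B$ and still $h(R,p)\ne0$. Fix a neighborhood of $(R,p)$ in which lotteries have full support and the non-zero coordinates of $h$ stay non-zero. Consider a short initial piece of the segment from $R$ to $B$. By (F4), the invariant lotteries returned along it form a connected set $Y$ that contains $p$ and some other lottery.

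If $m=2$, then $Y$ contains rational lotteries arbitrarily close to $p$, which contradicts Lemma~\ref{lem:G}. Let $m\ge3$. Call a pair of types \emph{good} if $h(R,p)$ is non-zero on some third type. At most one pair is not good, so the good pairs connect all types. Rational upper and lower bounds on $q(S')/q(S'')$ for the good pairs $\{S',S''\}$ therefore define arbitrarily small neighborhoods of $p$ among the invariant lotteries $q$. The set $Y$ meets the boundary of each sufficiently small one.

This gives an invariant pair $(R',p')$ with $p'\in f(R')$ in which two types have a rational ratio of probabilities and $h$ is non-zero on a third type. Use (F2) to split the members of these two types into equally likely clones, and merge them into one type. Averaging as in (F1) gives a counterexample with $m-1$ types.
\end{proof}

\section{Proof of Theorem~\ref{thm:ml}}

By Lemma~\ref{lem:if}, $\ml$ is a continuum PSCF that satisfies both consistency axioms, and it clearly respects ties. For the converse, we need two lemmas.

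\begin{lemma}\label{lem:responsive}
If $f$ respects ties, then $f$ is responsive.
\end{lemma}

\begin{proof}
By neutrality and convexity, an even split between two alternatives returns all lotteries. By cloning-consistency, the profile $\frac12yxz+\frac12zxy$ returns $y$ and $z$, and hence all their mixtures.

Fix $x\in A$ and partition $A\setminus\{x\}$ into sets $Y$ and $Z$, one of which may be empty. Let half of the voters rank $Y$ above $x$ above $Z$, and the others $Z$ above $x$ above $Y$, with uniformly random orders inside $Y$ and $Z$. By the previous paragraph and (F2), this profile returns the uniform lottery on $A\setminus\{x\}$. The profile $U$ is a mixture of such profiles, so it returns this lottery too. Since $x$ was arbitrary, $f(U)$ is a neighborhood of $u$ in $\Delta(A)$.

Write $R_t=(1-t)U+tR$. If responsiveness fails on $A$, there is $t_0\in(0,1)$ with $u\in f(R_{t_0})$ for all $R$. By (F3) and continuity, the profiles $R$ with $u\notin f(R)$ form a non-empty open set. For each of them, (F4) gives $t\ge t_0$ and a lottery $p\ne u$ in $f(R_t)\cap f(U)$. Population-consistency implies $p\in f(R_{t_0})$. So $f$ is multi-valued on an open set, contrary to decisiveness.
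\end{proof}

\begin{lemma}\label{lem:affine}
Suppose that, for all $p$ with full support, $p\in f(R)$ if and only if $M_Rp=0$. Then $f=\ml$.
\end{lemma}

\begin{proof}
Let $q\in f(R)$ and $d=M_Rq$, so that $q\cdot d=0$. By Lemma~\ref{lem:all}, it suffices to show $d\le0$.

We claim that, for every skew-symmetric $N$ with $Nq=d$, some profile whose margins are a positive multiple of $N$ returns $q$. Let $q^j\to q$ have full support, and let $\Pi_j$ be the orthogonal projection with kernel $\Real q^j$. The skew-symmetric matrices $\Pi_j(N-M_R)\Pi_j$ annihilate $q^j$ and converge to $N-M_R$. By continuity, some profile with margins $\varepsilon(N-M_R)$ returns $q$, where $\varepsilon>0$ is small. Mixing it with $R$ in the ratio $1:\varepsilon$ proves the claim.

Suppose that $d$ has entries of both signs. Then $q$ does not have full support, and there is a lottery $p$ with full support and $p\cdot d=0$. Choose $v$ with $v\cdot q=1$ and $v\cdot p=0$, and let $N=dv^T-vd^T$. Then $Nq=d$ and $Np=0$. The profile given by the claim returns $q$ and $p$, and hence their midpoint. The midpoint has full support and is not annihilated by $N$, a contradiction. So $M_Rq$ never has entries of both signs when $q\in f(R)$.

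Suppose that $d\ge0$ and $d_z>0$. Then $d$ vanishes on $\supp(q)$. The matrix $N=d\mathbf 1^T-\mathbf 1d^T$ satisfies $Nq=d$, and $N(z,y)>0$ for $y\in\supp(q)$. Changing entries between alternatives outside $\supp(q)$ does not affect $Nq$, so we can make $N(z,y)>0$ for all $y\ne z$. Join the profile given by the claim to one in which all voters rank $z$ first. By (F3) and (F4), some profile $R'$ on this segment returns a lottery $q'$ with $0<q'_z<1$. Then $(M_{R'}q')_z>0$. Since $q'\cdot M_{R'}q'=0$, the vector $M_{R'}q'$ has entries of both signs, which we have excluded.
\end{proof}

Now let $f$ respect ties, and take $G$ from Lemmas~\ref{lem:responsive} and~\ref{lem:G}. The even split returns all lotteries, so $G(t)=G(1-t)$. Hence reflecting an interval at $1/2$ changes the sign of $T$. Let $0<\varepsilon<a<b<1-\varepsilon$ be rational. In Lemma~\ref{lem:third}(i), use the intervals $[0,\varepsilon]$, $[a,b]$, and $[1-\varepsilon,1]$, and subdivide the two gaps as in (ii). The outer terms cancel, so $T([a,b])\ge0$. By reflection, $T([a,b])=0$. Thus $G$ is a symmetric polynomial of degree at most two on $\Q\cap(0,1)$, say $G(t)=\alpha(t^2-t)-\gamma$. For $p$ with full support,
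\[
h_x(R,p)=\alpha\,p_x(M_Rp)_x+\gamma\,\rho_x(R),
\]
where $\rho_x(R)$ is the fraction of voters who rank $x$ first minus the fraction who rank $x$ last.

Suppose that $\alpha\ne0$ and $\gamma\ne0$. Let $p$ be a rational lottery with full support on $\{a,b,c,d\}$ and $p_a\ne p_b$, and let
\[
R=U+\varepsilon_1(abcd-bacd)+\varepsilon_2(cabd-cbad).
\]
Then $h_c=h_d=0$ and $h_a=-h_b=2\alpha(\varepsilon_1+\varepsilon_2)p_ap_b+\gamma\varepsilon_1$. Choose a small $(\varepsilon_1,\varepsilon_2)\ne0$ for which this vanishes. Necessarily $\varepsilon_1+\varepsilon_2\ne0$. By~\eqref{eq:rep}, $R$ returns $p$ and the lottery with $p_a$ and $p_b$ exchanged, but not their midpoint. This contradicts convexity.

Suppose that $\alpha=0$. By Lemma~\ref{lem:real}, a lottery with full support is returned exactly when $\rho(R)=0$. By continuity, such profiles return all lotteries. Let $A=\{a,b,z\}$ and let $q$ have support $\{a,b\}$. By cloning-consistency, $\frac12azb+\frac12baz$ returns a lottery that gives $q_b$ to $b$. This lottery does not have full support, because $\rho=(a-z)/2\ne0$. Exchanging $a$ and $z$ if necessary, we see that $q$ is returned for a profile with $\rho=\pm(a-z)/2$. Likewise, it is returned for a profile with $\rho=\pm(b-z)/2$. The profiles with $\rho=0$ include $U$ and hence span the kernel of $\rho$. So the convex set of profiles that return $q$ spans $\Real^{\Ord(A)}$ and has non-empty interior. There are uncountably many such $q$, so two of these interiors overlap. This contradicts decisiveness.

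Hence $\gamma=0$ and $\alpha\ne0$. Lemmas~\ref{lem:real} and~\ref{lem:affine} give $f=\ml$. \qed

\section{Proof of Theorem~\ref{thm:stable}}

One direction is Lemma~\ref{lem:if}. Let $f$ be responsive and ignore strong losers with threshold $c$, and take $G$ from Lemma~\ref{lem:G}. On two alternatives, $a$ receives the rational probability $\theta\in(0,1)$ when $r=R(a,b)$ satisfies $r/(1-r)=G(\theta)/G(1-\theta)$. This requires $1-c<r<c$, so
\begin{equation}\label{eq:ratio}
\frac{1-c}{c}<\frac{G(\theta)}{G(1-\theta)}<\frac{c}{1-c}.
\end{equation}
Moreover, if $\supp(p)\subseteq B\subseteq A$ and $Q$ is a profile on $B$, then
\begin{equation}\label{eq:restrict}
p\in f(R)\text{ and }p\in f(Q)\quad\text{imply}\quad p\in f\bigl(cQ+(1-c)R|_B\bigr).
\end{equation}
To see this, append $A\setminus B$ in a fixed order to the bottom of all orders in $Q$, mix with $R$, and delete these alternatives again from the bottom up.

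\begin{lemma}\label{lem:ends}
$G$ is continuous at $0$ and $1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ratio}, it suffices to consider $0$. If the claim fails, there are positive rationals $\theta_j\to0$ such that $1/G(\theta_j)$ has a finite limit $\lambda$. By~\eqref{eq:ratio}, $G$ is not a multiple of $1-t$ on $(0,1)$. So there is $n$ for which the scores $s_2,\dots,s_n$ in~\eqref{eq:s} are not all equal. Then $\mathbf 1$, $s$, and the first unit vector $e_1$ are linearly independent. Put
\[
s^j_k=G\bigl(\theta_j+(1-\theta_j)\tfrac kn\bigr)-G\bigl(\theta_j+(1-\theta_j)\tfrac{k-1}n\bigr).
\]
By Lemma~\ref{lem:cont}, $s^j/G(\theta_j)\to\lambda s-e_1$. Hence there are small vectors $v^j\to v$ with $v^j\cdot\mathbf 1=v^j\cdot s^j=0$ and $v\cdot s\ne0$.

Let $|S|=n$ and $x\in S$. Let $Q^j$ be the profile on $S$ in which $x$ has position $k$ with probability $1/n+v^j_k$ and the other alternatives are ordered uniformly at random. Define $R^j$ on $S\cup\{z\}$ as follows. A fraction $r_j$ of the voters ranks $z$ first and orders $S$ uniformly at random. The others rank $z$ last and order $S$ according to $Q^j$. Here $r_j/(1-r_j)=G(\theta_j)/G(1-\theta_j)$, so $r_j<c$.

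Let $p^j$ give $\theta_j$ to $z$ and spread the rest evenly over $S$. Then $h_z(R^j,p^j)=0$, and all members of $S$ have the same value of $h$, which must therefore be zero. So $p^j\in f(R^j)$. A limit point $R$ of the $R^j$ returns the uniform lottery on $S$. Apply~\eqref{eq:restrict} with $B=S$ and $Q=U$, and then~\eqref{eq:rep}. This gives $v\cdot s=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:g}
There is an admissible $g$ with $G(t)=\int_0^tg$ for all rational $t$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:cont}, \ref{lem:third}, and~\ref{lem:ends} give $T(I)\ge0$ for every interval with rational endpoints. So the slopes of $G$ between consecutive multiples of $1/n!$ form a convex sequence. The averages of these slopes over any fixed rational interval do not depend on $n$ once $n$ is large. Their convex piecewise linear interpolations are therefore locally uniformly bounded on $(0,1)$, and a subsequence converges locally uniformly to a convex function $g$. It satisfies $G(b)-G(a)=\int_a^bg$ for rational $0<a<b<1$. By Lemma~\ref{lem:ends}, $G(t)=\int_0^tg$ and $\int_0^1g=0$.

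The function $w$ in~\eqref{eq:w} is non-decreasing and positive at $1/3$. By~\eqref{eq:ratio}, $w(\theta)/w(1-\theta)$ is bounded below by a positive constant. Hence $w(0+)>0$ and $w(1-)<\infty$. So $g$ extends continuously to $[0,1]$, with $g(0)<0$.
\end{proof}

We now have $h_x=p_x\sigma_x$. By Lemma~\ref{lem:real}, a lottery with full support is returned exactly when all scores vanish. If $g$ is affine, Lemma~\ref{lem:affine} gives $f=\ml=\SL_g$. So assume that $g$ is not affine.

Let $p$ be a lottery with support $S$. There is a profile $Q$ on $S$ that has full support and returns $p$. This is trivial if $|S|=1$, and otherwise follows from Lemma~\ref{lem:cone} applied to $U$. Let $p\in f(R)$. The scores of the members of $S$ depend only on $R|_S$, so~\eqref{eq:restrict} shows that they vanish.

Suppose that $\sigma_z(R,p)>0$ for some $z\notin S$. Approximate $p$ by lotteries with full support on $S\cup\{z\}$. By Lemma~\ref{lem:cone}, each is returned for some profile. A limit point of these profiles returns $p$ and gives score zero to $z$. By~\eqref{eq:restrict}, there is a profile $R'$ on $S\cup\{z\}$ with $p\in f(R')$ and $\sigma_z(R',p)>0$. Mixing in a little of $Q$ with $z$ appended at the bottom, we may assume that $R'|_S$ has full support.

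Join $R'$ to the profile obtained by moving $z$ to the top of all its orders. Along this segment, the restriction to $S$ is constant and $\sigma_z(\cdot,p)>0$. By (F3) and (F4), lotteries $q\ne p$ arbitrarily close to $p$ are returned on the segment. If $q_z=0$, then $p$ and $q$ are both stable for $R'|_S$, contrary to Lemma~\ref{lem:monotone}. If $q_z>0$, then the score of $z$ at $q$ is zero, which is impossible for $q$ close to $p$. Thus $f\subseteq\SL_g$.

Conversely, let $p\in\SL_g(R)$, with $S$ and $Q$ as above. Choose a profile $R'$ on $A$ with full support and $R'|_S=Q$ in which nearly all voters rank $S$ on top. Since $g(0)<0$, $p$ is stable for $R'$. By Lemma~\ref{lem:monotone}, $p$ is the only stable lottery for $(1-\varepsilon)R+\varepsilon R'$ when $0<\varepsilon\le1$. So $f$ returns $p$ for these profiles, and continuity gives $p\in f(R)$. The uniqueness of $g$ follows from that of $G$ in Lemma~\ref{lem:G}. \qed

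\section{Proof of Proposition~\ref{prop:convex}}

We first construct $f$ for real profiles and lotteries. Fix a rational profile with full support on $\{a,b,c\}$ in which $a$ and $b$ are tied and $c$ beats both. Pair it with the non-maximal lottery $\frac12a+\frac12b$, and call all renamings of this pair \emph{seeds}.

Let $f=\ml$ for $|A|\le2$, and proceed by induction on $|A|$. For a component $B$ of $R$ with $1<|B|<|A|$, let $f_B(R)$ be the set of lotteries $p\times_bq$ with $p\in f(R|_{A'})$ and $q\in f(R|_B)$. Let $\Gamma$ consist of the seeds on $A$, the pairs $(R,p)$ with $p\in\ml(R)$, and the pairs with $p\in f_B(R)$ for some such $B$. Define
\[
p\in f(R)\iff R\in\mathrm{conv}\{R'\colon(R',p)\in\Gamma\}.
\]
Then $f$ is neutral, unanimous, and population-consistent, and it properly contains $\ml$. The set $\Gamma$ is compact by induction, so the graph of $f$ is compact by Carath\'eodory's theorem.

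\emph{Composition-consistency.} We first check that $f_B(R)$ does not depend on $B$. If two components $B,B'$ are nested or disjoint, the induction hypothesis expands $f_B(R)$ and $f_{B'}(R)$ into the same product of three factors. Otherwise, $B\cup B'$, $B\cap B'$, $B\setminus B'$, and $B'\setminus B$ are components. Unless $|A|=3$, one of them is neither a singleton nor $A$, and it links $B$ to $B'$ through the previous cases. If $|A|=3$, both sets equal $\ml(R)$.

Now let $B$ be such a component and $p\in f(R)$. Then $R$ is a mixture, with positive weights, of profiles $R^i$ with $(R^i,p)\in\Gamma$. Each $R^i$ has the component $B$, so $(R^i,p)$ is not a seed. Since $\ml(R^i)\subseteq f_B(R^i)$, we have $p\in f_B(R^i)$ for all $i$. The lottery $p$ determines its factor on $A'$. It also determines its factor on $B$, unless $p(B)=0$, when that factor is irrelevant. Population-consistency on $A'$ and $B$ gives $p\in f_B(R)$. Hence $f(R)=f_B(R)$.

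\emph{Decisiveness.} Every $p\in f(R)$ has two properties. First, $M_Rp$ vanishes on $\supp(p)$. Second, either $p\in\ml(R)$ or $p(X)=p(Y)>0$ for two disjoint sets $X,Y$. Both hold for seeds and maximal lotteries, and both are preserved by products and by mixing profiles.

Fix a support $S$. If $|S|$ is even, the $S\times S$ block of $M_R$ is invertible outside a proper algebraic set of profiles. If $|S|$ is odd, then outside such a set its kernel is spanned by its vector of signed Pfaffians. An equation $p(X)=p(Y)$ is then a polynomial condition on $M_R$. It is non-trivial, because every positive vector on $S$ spans the kernel of some skew-symmetric matrix. So $f=\ml$ on an open dense set of profiles. The rational profiles with a unique maximal lottery are dense \citep[Lemma~2]{BBS16}, so $f$ is single-valued on a dense set of rational profiles.

Finally, restrict $f$ to rational profiles and rational lotteries. The values are non-empty because $\ml(R)$ has rational vertices. A rational product has rational factors, where the factor on $B$ can be chosen rational if it is irrelevant. So all properties carry over, and the seeds still give $f\not\subseteq\ml$. \qed

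\end{document}
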